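\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{define}[theo]{Definition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Moduli of Instantons on multi-Taub-NUT Spaces:\\ The Metric at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$ metric near infinity on the bow moduli spaces that parametrize instantons on multi-Taub-NUT spaces, calorons, and monopoles. Suppose the constituent monopoles gather into nonsingular clusters of bounded size that are far from one another. We prove that the metric then agrees, up to an exponentially small error, with a hyperk\"ahler deformation of the product of the cluster metrics. The deformation is a convergent power series in the inverse separations. The number of clusters, their charges, and the ratios of their separations are arbitrary.

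When the moduli space is complete, these regions cover its end. It then has bounded geometry, its limits at infinity are products of smaller moduli spaces, and its volume growth exponent is three quarters of its dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Perspective}

An instanton on the $k$-centered Taub-NUT space $\mathrm{TN}_k$ is encoded by a solution of Nahm's equations on a bow \cite{Che11}. Cherkis, Larra\'in-Hubach, and Stern proved that bow solutions give connections of finite action and computed their Chern character \cite{CLHS24}. For generic holonomy at infinity, they also showed that the construction is a bijection and an isometry of moduli spaces \cite{CLHS21,CLHS26}. A main purpose of that theory is to make the moduli spaces accessible. These are noncompact hyperk\"ahler manifolds, and almost any analytic question about them, their $L^2$ cohomology for instance, begins with the metric near infinity.

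The expected picture is simple. An instanton is made of constituent monopoles, one type for each arc between consecutive $\lambda$-points (see \cite{FR23} for calorons). It goes to infinity in the moduli space when its constituents break up into clusters that move apart.

This picture has been studied mostly for monopoles on $\IR^3$. Gibbons and Manton \cite{GM95} and Lee, Weinberg, and Yi \cite{LWY96} proposed a metric for well separated constituents. Bielawski proved that it is exponentially accurate for $SU(2)$ \cite{Bie98a} and for $SU(n)$ \cite{Bie98b}. In \cite{Bie08} he gave an exponentially accurate model for an $SU(2)$ monopole that splits into two bounded clusters. Kottke and Singer \cite{KS22} obtained asymptotic expansions for $SU(2)$ when the separations grow at comparable rates. A compactification accounting for all rates, again for $SU(2)$, was announced by Fritzsch, Kottke, and Singer \cite{FKS18}, and it underlies the treatment of Sen's conjecture in charge three in \cite{KR24}. For bows, Cherkis \cite{Che11} computed the expected metric for well separated constituents, without an error estimate. Bielawski and Foscolo \cite{BF23} discuss the behavior expected of Coulomb branches in general.

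\subsection{Main Results}

Consider a bow whose circle is cut by $n\geq2$ $\lambda$-points into arcs of lengths $l_i$, $i\in\mathbb{Z}/n$. It carries $k\geq0$ edges $p_\sigma$, with distinct levels $\nu_\sigma\in\IR^3$. We take a \emph{balanced} representation: the rank $v_i$ on the $i$-th arc does not change at the edges. Let $(X,g)$ be its moduli space, of dimension $4|v|=4\sum v_i$, and let $X_\reg$ be the locus of trivial stabilizer.

For $k\geq1$ these spaces include all moduli spaces of $U(n)$ instantons on $\mathrm{TN}_k$ with generic holonomy (Sec.~\ref{Sec:Bow}). For $k=0$ they parametrize calorons. If some $v_i$ vanishes, then $X$ is smooth and complete, and it parametrizes monopoles with Dirac singularities at the $\nu_\sigma$.

A \emph{decomposition} $\pi$ is an expression $v=v^0+v^1+\dots+v^m$ with $v^a\neq0$ for $a\geq1$. Cluster $0$ stays with the NUTs. It may have $v^0=0$, and it is omitted when $k=0$. Let $X_0$ be the moduli space with ranks $v^0$ on the given bow. For $a\geq1$, let $X_a$ be the moduli space with ranks $v^a$ on the bow without edges. Write $(X^\pi,g^\pi)$ for the Riemannian product of the $X_a$. Given \emph{centers} $x_0=0$ and $x_1,\dots,x_m\in\IR^3$, set
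\[
r_{ab}=|x_a-x_b|,\qquad R=\min_{a\neq b}r_{ab}.
\]

\begin{theo}\label{Thm:Main}
Let $K\subset X^\pi_\reg$ be compact. There are a neighborhood $\Omega$ of $K$ and positive constants $R_0,c,C_j$ with the following property. For all centers $x$ with $R\geq R_0$ there are an open embedding $\Psi_x:\Omega\to X_\reg$ and a hyperk\"ahler metric $g_x$ on $\Omega$ such that
\begin{equation}\label{Eq:Main}
\|\Psi_x^*g-g_x\|_{C^j(\Omega)}\leq C_je^{-cR}\qquad\text{for all } j,
\end{equation}
and
\begin{equation}\label{Eq:Series}
g_x=g^\pi+\sum_{\alpha\neq0}g_\alpha\prod_{a<b}r_{ab}^{-\alpha_{ab}}.
\end{equation}
The series converges in each $C^j(\Omega)$, uniformly in $x$. Its coefficients depend on $x$ only through the directions $(x_a-x_b)/r_{ab}$.
\end{theo}

Both objects are explicit. The map $\Psi_x$ is the factorization map in an auxiliary complex structure $\zeta_0$, on which the coefficients $g_\alpha$ also depend. The metric $g_x$ is defined by Eq.~\eqref{Eq:Model}, which involves only the twistor spaces of the clusters. It is invariant under a torus that rotates the clusters independently.

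When each cluster is a single constituent, the series can be summed. Give a constituent $t$ of type $i$ the length $l_t=l_i$. Set $c_{tu}=-2$ for two constituents of the same type, and let $c_{tu}$ be the number of $\lambda$-points common to their arcs otherwise. Set $c_{t\sigma}=1$ if $p_\sigma$ lies on the arc of $t$, and $c_{t\sigma}=0$ if not. Put $x_\sigma=\nu_\sigma$.

\begin{corollary}\label{Cor:Abelian}
In the charts where all constituents are at distance at least $R$ from one another and from the NUTs, $g$ differs by $O(e^{-cR})$, with all derivatives, from the torus invariant hyperk\"ahler metric
\[
\sum V_{tu}\,dx_t\cdot dx_u+\sum (V^{-1})_{tu}(d\tau_t+A_t)(d\tau_u+A_u),
\]
where
\[
V_{tt}=l_t+\sum_{u\neq t}\frac{c_{tu}}{2|x_t-x_u|},\qquad V_{tu}=-\frac{c_{tu}}{2|x_t-x_u|}\quad(t\neq u).
\]
The sum in $V_{tt}$ includes the NUTs.
\end{corollary}

Our second theorem says that in the complete case nothing else happens at infinity. When $k=0$ the translations of $\IR^3$ act on $X$, and compactness and divergence are understood modulo translations.

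\begin{theo}\label{Thm:End}
Suppose some $v_i=0$. Every divergent sequence in $X$ has a subsequence of the form $\Psi_{x^{(j)}}(z_j)$, where $\pi$ is fixed and has at least two clusters, $R(x^{(j)})\to\infty$, and $z_j$ converges in $X^\pi$. In particular, finitely many of the families of charts in Theorem~\ref{Thm:Main} cover the complement of a compact set.
\end{theo}

\begin{corollary}\label{Cor:Geometry}
Suppose some $v_i=0$. Then $X$ has bounded geometry, its pointed limits along divergent sequences are exactly the products $X^\pi$ with at least two clusters, and the volume of a ball of large radius $r$ about a fixed point is comparable to $r^{3|v|}$.
\end{corollary}

We prove these results by comparing twistor lines. In most complex structures $X$ factors exactly into its clusters. This fails near finitely many complex structures, the \emph{nodes}, where one cluster lies directly above another. The main observation is that near a node each monopole operator of $X$ has one exponentially dominant part, and ratios of these parts are the monopole operators of the clusters. A small tilt of the vertical direction makes this true for all pairs of clusters at once, whatever their distances. The cluster coordinates therefore extend across the nodes up to exponentially small errors, and this determines the twistor line.

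The model generalizes that of \cite{Bie08}. The dominant parts reflect the abelianization of \cite{BDG17} and the multiplication of slices in \cite{BFN19}.

\subsection*{Outline}
Sec.~\ref{Sec:Twistor} recalls the algebraic description of $X$ on which we rely. Sec.~\ref{Sec:Abelian} finds one family of twistor lines from Nahm's equations. The model is defined in Sec.~\ref{Sec:Model}, and the main estimate is proved in Sec.~\ref{Sec:Nodes}. Theorem~\ref{Thm:Main} follows in Sec.~\ref{Sec:Metric} by a continuity argument, and Theorem~\ref{Thm:End} is proved in Sec.~\ref{Sec:End}. Throughout, $c$ and $C$ are positive constants, independent of the centers, that may change from line to line.

\section{Bow Moduli Spaces and Their Twistor Lines}\label{Sec:Twistor}
\subsection{Bow Data}\label{Sec:Bow}

We use the bow data, moment map equations, and metric of \cite[Secs.~2--3]{CLHS24}. On each subinterval $\nabla T_1=-\ii[T_2,T_3]$, and cyclically. A $\lambda$-point at which the rank jumps by $\Delta$ carries an irreducible Nahm pole of size $|\Delta|$ if $\Delta\neq0$, and a fundamental datum if $\Delta=0$. Each edge carries a bifundamental datum.

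For instantons, balanced representations suffice. By \cite[Sec.~6]{CLHS24}, the integral part of the first Chern class on the $\sigma$-th cigar is the rank jump at $p_\sigma$ minus the number of $\lambda$-points to its right. Tensoring with an Abelian instanton changes this integer by any multiple of $n$ and does not change the moduli space. We may then place $p_\sigma$ so that the jump is zero.

For $x\in\IR^3$ and $\zeta\in\IC\subset\IP^1$ put
\[
\eta_x=(x_1+\ii x_2)-2x_3\zeta-(x_1-\ii x_2)\zeta^2,\qquad \chi_x=x_3+(x_1-\ii x_2)\zeta .
\]
We identify $\IP^1$ with the unit sphere so that $\eta_x(\zeta)=0$ when $x$ is parallel to $\zeta$, with $\zeta=0$ the positive $x_3$-axis. The \emph{height} $h_x(\zeta)$ is the component of $x$ along $\zeta$. Let $\varphi_x$ be a linear function of $\zeta$ with
\[
|\varphi_x|^2=(|x|+h_x)(1+|\zeta|^2).
\]
It is unique up to a phase and vanishes where $x$ points straight down. The product $\varphi_x\varphi_{-x}$ is a unit multiple of $\eta_x$.

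Substitute $T$ for $x$ in these formulas. Nahm's equations say that $\beta=\eta_T$ commutes with $\nabla-\chi_T$. We call solutions of $\nabla e=\chi_Te$ \emph{flat}. In the complex structure $\zeta$, an edge gives maps $B_\sigma$ from right to left and $C_\sigma$ from left to right, whose products are $\pm(\beta-\eta_{\nu_\sigma})$. A $\lambda$-point gives a \emph{triangle} \cite{Tak16,NT17}. This consists of a map $A$ from flat sections on the left to flat sections on the right, a flat section $I$ on the right, and a linear form $J$ on flat sections on the left, with
\begin{equation}\label{Eq:Triangle}
\beta A-A\beta+IJ=0 .
\end{equation}
The triangle is stable: no nonzero $\beta$-invariant subspace lies in $\ker A\cap\ker J$, and no proper one contains the images of $A$ and $I$. As functions of $\zeta$, the maps $I$ and $J$ have degrees $1-\Delta$ and $1+\Delta$, and $B_\sigma,C_\sigma$ have degree one.

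\subsection{Monopole Operators}

The eigenvalues of $\beta$ are constant along each arc. Denote those on the $i$-th arc by $\eta_t$, where $t$ runs over $v_i$ \emph{constituents} of type $i$. It is convenient to treat each NUT $\sigma$ as one more particle, of a type of its own, with $\eta_\sigma=\eta_{\nu_\sigma}$ and $l_\sigma=0$. Let $S$ be the set of all particles.

Draw arrows $i\to i+1$ between types, and an arrow $i\to\sigma$ if $p_\sigma$ lies on the $i$-th arc. Let $d_{tu}$ be the number of arrows from the type of $t$ to that of $u$, minus one if the types agree. Put
\[
\kappa_{tu}=(\eta_t-\eta_u)^{d_{tu}},\qquad c_{tu}=d_{tu}+d_{ut}.
\]
These $c_{tu}$ agree with those of Corollary~\ref{Cor:Abelian}.

Suppose the $\eta_t$ are distinct. For a constituent $t$, take the vector $I$ at the left end of its arc, project it to the $\eta_t$-eigenline, transport it along the arc through the maps $C_\sigma$, and apply the form $J$ at the right end. Call the result $y_t^+$. For a NUT, let $y_\sigma^+=\det B_\sigma$, computed in a frame of the line $K_\sigma$ in which this determinant lies. Define $y_t$ and $y_t^-$ by
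\[
y_t^+=y_t\prod_{u\neq t}\kappa_{tu},\qquad y_t^-=y_t^{-1}\prod_{u\neq t}\kappa_{ut}.
\]
The \emph{type} of a subset $H\subset S$ records how many particles of each type it contains. The \emph{monopole operators} are
\begin{equation}\label{Eq:Operators}
E_\mu[f]=\sum_{H\text{ of type }\mu}f(\eta_H)\prod_{t\in H}y_t\prod_{t\in H,\,u\notin H}\kappa_{tu},
\end{equation}
where $f$ is a polynomial in $(\eta_t)_{t\in H}$, symmetric within each type. Let $M_\zeta$ be the affine variety whose coordinate ring is generated by these functions and by $(\prod_{t\in S}y_t)^{-1}$. Since the admissible $f$ form a finite free module over the symmetric polynomials in all the $\eta_t$, formula \eqref{Eq:Operators} also defines a holomorphic function on $M_\zeta$ when $f$ is only holomorphic.

We use the following known description. Parts (a) and (b) are the identification of balanced bow varieties with deformed and resolved Coulomb branches \cite{Tak16}, \cite[Sec.~6]{NT17}, \cite[Sec.~3]{BFN18}, together with the formula for minuscule monopole operators \cite[App.~A]{BFN19} and the fact that these generate \cite{Wee19}. Part (c) is the usual dependence of spectral data on $\zeta$ \cite{HM89,Bie98b}.

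\begin{proposition}\label{Prop:Known}
\begin{enumerate}
\item[(a)] $X_\reg$ is connected. In the complex structure $\zeta$, the $(\IC^*)^k$-bundle of frames of the $K_\sigma$ over $X_\reg$ is an open subset of the smooth locus of $M_\zeta$. Up to a universal constant, the holomorphic symplectic form is $\sum d\eta_t\wedge d\log y_t$.
\item[(b)] Let $S=\bigsqcup S_a$ be a partition of type $\pi$, with the NUTs in $S_0$. Where the $\eta_t$ of different groups are distinct, the coordinates $(\eta_t,y_t)$ identify $M_\zeta$ locally with the product $M^\pi_\zeta$ of the varieties of the clusters. This identification respects the open subsets in (a).
\item[(c)] The $M_\zeta$ form a holomorphic family $M\to\IP^1$. In the chart $1/\zeta$, the coordinate $\eta_t$ is multiplied by $\zeta^{-2}$, and $y_t^+$ by $e^{-l_t\eta_t/\zeta}\zeta^{-\sum_{u\neq t}c_{tu}}$. The real structure covers the antipodal map. It exchanges $y_t^+$ with the conjugate of $y_t^-$, up to a constant that depends on the type.
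\end{enumerate}
\end{proposition}

The $K_\sigma$ are hyperholomorphic Hermitian line bundles. A point of $X_\reg$ with a unit frame therefore gives a real holomorphic section of $M$, which we call a \emph{lifted twistor line}. Its normal bundle is $\mathcal O(1)^{2|v|}\oplus\mathcal O^k$. The torus $T^k$ rotates the frame.

\section{Well Separated Constituents}\label{Sec:Abelian}

The family $M$ has real sections that are not twistor lines of $X$. To know that we are working with the right ones, we need one input from Nahm's equations. Write $\varphi_{tu}=\varphi_{x_t-x_u}$.

Bielawski \cite{Bie98b} constructs the following local solutions. Given two sets of points $x_t$ and $x_u$ in $\IR^3$, all distinct, there is a solution of Nahm's equations on the line with a single $\lambda$-point at $s=0$. It converges exponentially to $\mathrm{diag}(x_t)$ as $s\to-\infty$ and to $\mathrm{diag}(x_u)$ as $s\to+\infty$. Let $e_t$ be the flat eigensection on the left for which $e^{-s\chi_{x_t}}e_t$ tends to the $t$-th basis vector. Let $e_u^*$ be the flat dual eigensection on the right, normalized in the same way.

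\begin{lemma}\label{Lem:Local}
Suppose no two differences of these points are parallel. Then, up to nonzero constants,
\[
J(e_t)=\frac{\prod_u\varphi_{tu}}{\prod_{t'\neq t}\varphi_{tt'}},\qquad
e_u^*(I)=\frac{\prod_t\varphi_{ut}}{\prod_{u'\neq u}\varphi_{uu'}} .
\]
\end{lemma}

\begin{proof}
We treat $J(e_t)$; the other case is dual. The section $e_t$ is holomorphic in $\zeta$ except where $x_t-x_{t'}$ is vertical for some $t'$. There the two eigenvalues cross simply, and $\beta$ is triangular with respect to the holomorphic filtration by growth rate. The eigensection that decays faster as $s\to-\infty$ is holomorphic, and the other has at most a simple pole. So $e_t$ has at most simple poles, and only at the zeros of the $\varphi_{tt'}$.

Next let $\zeta$ be a point where $x_t-x_u$ is vertical. By \eqref{Eq:Triangle}, one of $J(e_t)$ and $e_u^*(I)$ vanishes there. Rotate $\zeta$ to $0$. If $J(e_t)=0$, then $e_t$ and $Ae_t$ form a flat eigensection $e$ that continues through the $\lambda$-point, with vanishing terminating components. The function $\log|e|$ is convex on each half-line by Nahm's equations. Its derivative $\langle e,T_3e\rangle/|e|^2$ jumps at $0$ by $|I^*e|^2/2|e|^2$ if $\Delta=0$, and is continuous otherwise. Comparing its slopes at $\mp\infty$ gives $h_{x_t}\leq h_{x_u}$. Dually, $e_u^*(I)=0$ gives $h_{x_u}\leq h_{x_t}$. Hence $J(e_t)$ vanishes at the zero of each $\varphi_{tu}$.

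By stability, $J(e_t)$ is not identically zero. It has degree $1+\Delta$, which is the degree of the proposed expression. So there are no other zeros and all the poles occur.
\end{proof}

We call
\begin{equation}\label{Eq:AbelianLine}
\eta_t=\eta_{x_t},\qquad y_t^+=C_t\,e^{l_t\chi_{x_t}}\prod_{u\neq t}\varphi_{tu}^{\,c_{tu}}
\end{equation}
an \emph{Abelian section}. It is defined for those $\zeta$ at which the $\eta_t$ are distinct.

\begin{proposition}\label{Prop:Base}
Fix generic positions for the constituents and multiply them by $R$. For large $R$ there is a point of $X_\reg$ whose lifted twistor line agrees with an Abelian section, up to an error $o(1)$ in $\eta_t$ and in $\log y^+_t$. The error is locally uniform on the complement of the finitely many limiting vertical directions.
\end{proposition}

\begin{proof}
Place at each $\lambda$-point the local solution above, rescaled by $R$. Cut off its exponentially small tails at a fixed distance, and use the constant diagonal data elsewhere. At the edges use the diagonal solution, for which $C_\sigma=\mathrm{diag}(\varphi_{t\sigma})$ and $B_\sigma=\mathrm{diag}(\varphi_{\sigma t})$ up to phases. The moment map equations then hold up to $O(e^{-cR})$.

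Let $q(\xi)$ be the squared norm of the infinitesimal gauge transformation generated by $\xi$. We claim that $\sup|\xi|^2\leq Cq(\xi)$. By Lemma~\ref{Lem:Local}, for generic $\zeta$ the vector $I$ and the form $J$ have no vanishing component. So a local solution has no infinitesimal automorphism. Scaling and compactness then give $|\xi|^2\leq Cq(\xi)/R$ within distance $1/R$ of each $\lambda$-point. The form $q$ controls $\nabla\xi$. Near the edges it controls the off-diagonal entries of $\xi$ through the potential, which is at least $cR^2$, and the jumps of the diagonal entries through $|B_\sigma|^2+|C_\sigma|^2\geq cR$. This proves the claim.

Now deform the data by the three complex structures applied to three infinitesimal gauge transformations. Up to $O(e^{-cR})$, the linearized moment map equations are three copies of the operator of $q$. The remaining terms are quadratic, and are bounded in $L^1$ and at the special points by the squared norm of the deformation. A contraction argument gives an exact solution, with trivial stabilizer, within $O(e^{-cR})$ in $L^2$.

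The number $y_t^+$ is a product of a component of $I$, transport along an eigenline, entries of the $C_\sigma$, and a component of $J$. Measured at distance $1/R$ from the $\lambda$-points, $I$ and $J$ depend smoothly on the rescaled data. For the stated $\zeta$, the eigenvalues of $\beta$ are $cR$ apart. The cutoff and the correction therefore change each factor by a ratio $1+O(R^Ce^{-cR})$. Lemma~\ref{Lem:Local} now gives \eqref{Eq:AbelianLine}. The same argument applies to $y_\sigma^+=\det B_\sigma$.
\end{proof}

Since these twistor lines are real, $|C_t|$ tends to a positive constant that depends only on the type. We rescale the $y_t$ by these constants, for $X$ and for every cluster. From now on \emph{the Abelian sections with $|C_t|=1$ are real}.

\section{The Cluster Model}\label{Sec:Model}
\subsection{Normalized Coordinates}

Fix $\pi$ and centers $x$. The \emph{nodes} are the directions $\pm(x_a-x_b)/r_{ab}$. Let $N=2|S|^2$. We fix a small angle $\vartheta$, depending only on $N$, and a much smaller angle $\vartheta'$. The same constants are used for $X$ and for its clusters.

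\begin{define}
A set $\Gamma\subset\IP^1$ is \emph{admissible} if it is the complement of an antipodally symmetric family of at most $N$ open round discs, with radii in $[\vartheta',\vartheta]$ and mutual distances at least $\vartheta'$, and if every node is at distance at least $\vartheta'$ from $\Gamma$.
\end{define}

By merging nearby discs, any symmetric set of at most $N$ points can be enclosed in this way with room to spare, each disc containing one of the points. Admissible sets are connected, and any two of them meet. On an admissible set $|\eta_{x_a-x_b}|\asymp r_{ab}$ and $|\varphi_{ab}|\asymp r_{ab}^{1/2}$, where $\varphi_{ab}=\varphi_{x_a-x_b}$ and we use the natural norms.

Choose a smooth function $\theta$ with $\theta=1$ on $(-\infty,-\frac12]$ and $\theta(-h)=1-\theta(h)$. Put $\theta_{ab}(\zeta)=\theta(h_{x_a-x_b}/r_{ab})$. Thus $\theta_{ab}=1$ where $a$ is well below $b$, and $\theta_{ab}+\theta_{ba}=1$.

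Suppose that at some $\zeta\in\Gamma$ the particles fall into groups $S_a$ of type $\pi$, with $\eta_t$ at bounded distance from $\eta_{x_a}$ for $t\in S_a$. For $t\in S_a$ and $u\in S_b$, with $a\neq b$, let
\[
\rho_{tu}=\frac{\eta_t-\eta_u}{\eta_{x_a-x_b}}=1+O(r_{ab}^{-1}).
\]
The \emph{normalized coordinates} of $t\in S_a$ are
\begin{equation}\label{Eq:Normalize}
\tilde\eta_t=\eta_t-\eta_{x_a},\qquad
\tilde y_t=y_t\,e^{-l_t\chi_{x_a}}\prod_{b\neq a}\prod_{u\in S_b}\kappa_{tu}\,\varphi_{ab}^{-c_{tu}}\,\rho_{tu}^{-c_{tu}\theta_{ab}} .
\end{equation}
By Proposition~\ref{Prop:Known}(b) they define a point of $M_\zeta^\pi$. For a section $\gamma$ of $M$ we write $\tilde\gamma$ for the resulting section of $M^\pi$, where it is defined.

The map \eqref{Eq:Normalize} has three properties.

First, it is symplectic. The pair $(t,u)$ contributes the power $d_{tu}-c_{tu}\theta_{ab}$ of $\eta_t-\eta_u$ to $\tilde y_t$, and the opposite power to $\tilde y_u$. The two changes in $\sum d\eta\wedge d\log y$ cancel.

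Second, it respects the transition functions of Proposition~\ref{Prop:Known}(c), since $\varphi_{ab}$ has degree one.

Third, it respects the real structures. The antipodal conjugation exchanges $\varphi_{ab}$ with $\varphi_{ba}$, up to a phase, and $\theta_{ab}$ with $1-\theta_{ab}$. So the two real structures on $M^\pi$ differ at most by signs of the $\tilde y_t$. These signs are independent of $x$ by continuity. They are $+1$ because, as $R\to\infty$, real Abelian sections of $M$ tend to real Abelian sections of $M^\pi$.

\subsection{Model Lines}

If $\gamma$ is holomorphic, then $\tilde\gamma$ satisfies
\begin{equation}\label{Eq:Model}
\dbar\tilde\gamma=-\sum_{a<b}\dbar\theta_{ab}\otimes\xi_{ab}(\tilde\gamma).
\end{equation}
Here $\xi_{ab}$ is the holomorphic vertical vector field that fixes every $\tilde\eta$ and acts on $t\in S_a$ and $u\in S_b$ by
\[
\xi_{ab}(\log\tilde y_t)=\sum_{u\in S_b}c_{tu}\log\rho_{tu},\qquad
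\xi_{ab}(\log\tilde y_u)=-\sum_{t\in S_a}c_{tu}\log\rho_{tu}.
\]
It is the Hamiltonian vector field of a symmetric function of the $\tilde\eta$. The form $\dbar\theta_{ab}$ is supported far from the two nodes of the pair $(a,b)$. So \eqref{Eq:Model} makes sense on all of $\IP^1$, for sections of $M^\pi$ in any fixed compact set, once $R$ is large. Its real solutions near lifted twistor lines of $X^\pi$ are the \emph{model lines}.

Choose $\zeta_0$ at distance at least $3\vartheta$ from the nodes.

\begin{lemma}\label{Lem:Model}
Let $\Omega\subset X^\pi_\reg$ be relatively compact and let $R$ be large. For each $z\in\Omega$ there is a model line $m_z$, unique up to $T^k$, whose value at $\zeta_0$ projects to $z$. It is within $O(1/R)$ of a lifted twistor line of $z$. The pullbacks of the symplectic forms of $X^\pi$ by the maps $z\mapsto m_z(\zeta)$ are the symplectic forms of a hyperk\"ahler metric $g_x$ on $\Omega$, and \eqref{Eq:Series} holds.
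\end{lemma}

\begin{proof}
We have
\[
\rho_{tu}=1+\varepsilon_{ab}\,\frac{\tilde\eta_t-\tilde\eta_u}{\eta_{\hat x_{ab}}},\qquad \varepsilon_{ab}=\frac1{r_{ab}},\qquad \hat x_{ab}=\frac{x_a-x_b}{r_{ab}} .
\]
Treat the $\varepsilon_{ab}$ as independent parameters. Equation \eqref{Eq:Model} is analytic in them and smooth in the unit vectors $\hat x_{ab}$. At $\varepsilon=0$ it is the Cauchy--Riemann equation.

Its linearization at a lifted twistor line is $\dbar$ on $\mathcal O(1)^{2|v|}\oplus\mathcal O^k$, which is surjective. The real elements of the kernel are determined by their values at $\zeta_0$, modulo positive rescalings of the frame, and every such value occurs. The analytic implicit function theorem gives $m_z$ as a convergent power series in $\varepsilon$, uniformly in the other parameters.

Because the $\xi_{ab}$ are Hamiltonian, \eqref{Eq:Model} is the Cauchy--Riemann equation of a deformed twistor space with the same fiberwise symplectic form. By \cite[Sec.~3]{HKLR87} the model lines carry a hyperk\"ahler metric. It is an algebraic function of its symplectic forms, so it has the expansion \eqref{Eq:Series}.
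\end{proof}

Equation \eqref{Eq:Model} is invariant under multiplying the $\tilde y_t$ by phases that depend on the cluster and the type. This gives the torus symmetry of $g_x$.

\section{Extension Across the Nodes}\label{Sec:Nodes}
\subsection{Dominant Terms}

Let $\Gamma$ be admissible. Enlarge the radius of one of its discs by $\vartheta'/3$ to obtain a disc $U$, whose boundary has a collar in $\Gamma$. Rotate the center of $U$ to $\zeta=0$.

For $\tau\in\IC$ define the \emph{tilted height}
\[
\ell(x)=\mathrm{Re}\,(\chi_x+\tau\eta_x).
\]
For a unit vector $\hat x$, the set of $\tau$ with $|\tau|\leq\frac1{10}$ and $|\ell(\hat x)|<2c_0$ at $\zeta=0$ has area $O(c_0)$. So there is $c_0>0$, depending only on $N$, and there is $\tau$ with $|\tau|\leq\frac1{10}$, such that
\begin{equation}\label{Eq:Tilt}
|\ell(x_a-x_b)|\geq c_0r_{ab}\qquad\text{on }U,\text{ for all }a\neq b .
\end{equation}
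This is where $\vartheta$ must be small. Write $a\succ b$ if $\ell(x_a-x_b)>0$. This is a total order on the clusters. If $a\succ b$, then $\varphi_{ab}$ has no zero on $U$. Moreover, either $\theta_{ab}=0$ on $U$, or $U$ is far from both nodes of the pair.

Let $[a\prec b]$ be $1$ if $a\prec b$ and $0$ otherwise. For $t\in S_a$ put
\[
y_t'=\tilde y_t\,e^{l_t\tau\tilde\eta_t}\prod_{b\neq a}\prod_{u\in S_b}\rho_{tu}^{\,c_{tu}(\theta_{ab}-[a\prec b])}.
\]
The exponent vanishes for every pair with a node near $U$. So $\Phi:(\tilde\eta,\tilde y)\mapsto(\tilde\eta,y')$ is defined over all of $U$, on any fixed compact part of $M^\pi$. It turns \eqref{Eq:Model} into the Cauchy--Riemann equation. Substituting \eqref{Eq:Normalize} gives
\begin{equation}\label{Eq:Ordered}
e^{l_t\tau\eta_t}\,y_t\prod_{u\prec t}\kappa_{tu}\prod_{u\succ t}\kappa_{ut}^{-1}=\psi_t\,y_t',
\end{equation}
where $u\prec t$ refers to the clusters of $u$ and $t$, and where, up to a constant phase,
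\[
\psi_t=e^{l_t(\chi_{x_a}+\tau\eta_{x_a})}\prod_{b\prec a}\prod_{u\in S_b}\varphi_{ab}^{\,c_{tu}}\prod_{b\succ a}\prod_{u\in S_b}\varphi_{ba}^{-c_{tu}} .
\]
The function $\psi_t$ is holomorphic and has no zero on $U$. It depends only on the cluster and the type of $t$.

Let $\iota:M^\pi|_U\to U\times\IC^d$ be the closed embedding given by finitely many monopole operators $E^a_\mu[f]$ of the clusters and by the functions $(\prod_{t\in S_a}y_t)^{-1}$.

\begin{lemma}\label{Lem:Extend}
Let $\mathcal K\subset M^\pi$ be compact and let $R$ be large. Let $\gamma$ be a holomorphic section of $M$ with $\tilde\gamma(\partial U)\subset\mathcal K$. Suppose each $\prod_{t\in S_a}\tilde y_t$ has winding number zero on $\partial U$. Then there is a holomorphic map $F:U\to\IC^d$ such that
\begin{equation}\label{Eq:Extend}
|F-\iota\Phi(\tilde\gamma)|\leq Ce^{-cR}
\end{equation}
at every $\zeta\in\overline U$ that is at distance at least $\vartheta'$ from the nodes and has $\tilde\gamma(\zeta)\in\mathcal K$. At such $\zeta$, the difference in \eqref{Eq:Extend} is a holomorphic function of $\tilde\gamma(\zeta)$ that does not otherwise depend on $\gamma$. It obeys the same bound on a neighborhood of $\mathcal K$.
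\end{lemma}

\begin{proof}
Let $E'_\mu[f]$ be the operator \eqref{Eq:Operators} of $M$ with $f$ multiplied by $\exp(\tau\sum_{t\in H}l_t\eta_t)$. Along $\gamma$ it is holomorphic on $U$.

\emph{Sizes.} Take $\zeta$ as in the statement. Group the terms of $E'_\mu[1]$ according to the types of the sets $H\cap S_b$. Each group is a holomorphic function of $\tilde\gamma(\zeta)$, since it is a monopole operator of $M^\pi$ with a holomorphic dressing. By \eqref{Eq:Normalize} it is bounded by $Cw(H)$, where
\[
w(H)=\exp\Big(\sum_{t\in H}l_t\,\ell(x_t)\Big)\prod_{t\in H,\,u\notin H}r_{tu}^{\,c_{tu}/2}.
\]
Here $x_t$ is the center of the cluster of $t$, and $r_{tu}=\max(1,|x_t-x_u|)$. A dressing $f$ contributes a further factor, its supremum on a unit neighborhood of the $\eta_t$, $t\in H$.

Fix a cluster $a$. Let $P$ be the union of the clusters $b\succ a$, let $\mu_P$ be its type, and let $\mu$ be the type of a subset of $S_a$. Call $H$ \emph{principal} if $H=P\cup H'$ with $H'\subset S_a$ of type $\mu$. Any other subset of type $\mu_P+\mu$ arises from a principal one by exchanging some particles $t\in S_b$ for particles $u\in S_{b'}$ of the same type, with $b\succeq a\succeq b'$ and $b\neq b'$. These particles are constituents, so $l_t=l_u>0$. By \eqref{Eq:Tilt},
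\[
\ell(x_b)-\ell(x_{b'})\geq c_0(|x_b-x_a|+|x_a-x_{b'}|).
\]
For any third particle $t'$, the ratio $r_{tt'}/r_{ut'}$ and its inverse are at most $2r_{bb'}$. So each exchange multiplies $w$ by at most
\begin{equation}\label{Eq:Exchange}
C\exp\big(-c|x_b-x_a|-c|x_a-x_{b'}|\big)\leq Ce^{-cR}.
\end{equation}
No distance to any other cluster enters this bound.

\emph{Denominators.} For $\mu=0$ the only principal subset is $P$. By \eqref{Eq:Ordered} its term is $\prod_{t\in P}\psi_ty'_t$, which has size comparable to $w(P)$. Hence
\[
D_a:=E'_{\mu_P}[1]=\prod_{t\in P}\psi_ty_t'\cdot\big(1+O(e^{-cR})\big).
\]
The right side has winding number zero on $\partial U$. So $D_a$ has no zero in $U$.

\emph{Numerators.} Let $p(H)$ be the vector of power sums of the numbers $\eta_t-\eta_{x_a}$, $t\in H$, taken separately for each type and up to a fixed degree. The function
\[
\hat p=E'_{\mu_P}[p]/D_a
\]
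is holomorphic on $U$. An exchange changes $p$ by at most a polynomial in the two distances that appear in \eqref{Eq:Exchange}. Therefore $\hat p=p(P)+O(e^{-cR})$.

Write a given dressing of the cluster $a$ as a polynomial $f(p(H'))$, and consider
\[
\frac{E'_{\mu_P+\mu}[f(p-\hat p)]}{D_a\,\psi^\mu},\qquad \psi^\mu=\prod_{t\in H'}\psi_t .
\]
This is holomorphic on $U$. For principal $H$ we have $p(H)-\hat p=p(H')+O(e^{-cR})$. By \eqref{Eq:Ordered}, the principal terms add up to $E^a_\mu[f](\tilde\eta,y')+O(e^{-cR})$. For the other $H$, the dressing is again bounded by a polynomial in the distances in \eqref{Eq:Exchange}. They contribute $O(e^{-cR})$.

These ratios give the components of $F$ that correspond to monopole operators. The remaining components are the reciprocals of the ratios with $H'=S_a$ and $f=1$, whose numerators have no zeros by the same winding argument. All the estimates were pointwise in $\tilde\gamma(\zeta)$, which proves the last assertion.
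\end{proof}

\subsection{Comparison with the Model}

\begin{define}
A real holomorphic section $\gamma$ of $M$ is \emph{$\delta$-close} to $z\in X^\pi_\reg$ if, on some admissible set, $\tilde\gamma$ is defined and lies within $\delta$ of a lifted twistor line of $z$. A point of $X_\reg$ is $\delta$-close to $z$ if one of its lifted twistor lines is.
\end{define}

Distances and differences are measured in fixed embeddings of compact parts of $M^\pi$.

\begin{proposition}\label{Prop:Rigid}
For every compact $K\subset X^\pi_\reg$ there is $\delta>0$ such that the following holds for large $R$. If $\gamma$ is $\delta$-close to a point of $K$, there is a model line $m(\gamma)$ such that, on every admissible set,
\begin{equation}\label{Eq:C0}
|\tilde\gamma-m(\gamma)|\leq Ce^{-cR}.
\end{equation}
If $\gamma$ and $\gamma'$ are $\delta$-close to the same lifted line, then on an admissible set $\Gamma$,
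\begin{equation}\label{Eq:Lip}
\big|(\tilde\gamma-m(\gamma))-(\tilde\gamma'-m(\gamma'))\big|\leq Ce^{-cR}\sup_\Gamma|\tilde\gamma-\tilde\gamma'| .
\end{equation}
In particular, if their values at $\zeta_0$ project to the same point of $X$, then $\gamma$ and $\gamma'$ agree up to $T^k$.
\end{proposition}

\begin{proof}
Let $\gamma$ be $\delta$-close to $z$ on $\Gamma$. Then $\tilde\gamma$ is within $O(\delta+1/R)$ of a model line $m_z$ on $\Gamma$. Since $m_z$ is defined on each disc $U$, the winding numbers in Lemma~\ref{Lem:Extend} vanish.

Both $F$ and $\iota\Phi(m_z)$ are holomorphic on $U$. By the maximum principle they differ by $O(\delta+1/R)$ on all of $U$. The defining equations of $\iota(M^\pi)$, evaluated on $F$, are $O(e^{-cR})$ on $\partial U$ and hence on $U$. Along $\iota\Phi(m_z)$ the family is smooth over $U$. Choose a holomorphic complement to its vertical tangent bundle and project $F$ to $\iota(M^\pi)$ along it. This moves $F$ by $O(e^{-cR})$. Applying $\Phi^{-1}$, we obtain a solution of \eqref{Eq:Model} on $U$ that is within $O(e^{-cR})$ of $\tilde\gamma$ on the collar.

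Do this for one disc in each antipodal pair, patch the result to $\tilde\gamma$ with a cutoff in the collar, and use the real structure for the opposite disc. We obtain a real section over $\IP^1$ that is within $O(\delta+1/R)$ of $m_z$ and solves \eqref{Eq:Model} up to $O(e^{-cR})$. By interior elliptic estimates these bounds also hold in H\"older norms. The linearization has a uniformly bounded right inverse. So for small $\delta$ there is an exact real solution $m(\gamma)$ within $O(e^{-cR})$. This proves \eqref{Eq:C0} outside the discs, and it shows that $F=\iota\Phi(m(\gamma))+O(e^{-cR})$ inside them.

Let $\Gamma'$ be any admissible set. If $\tilde\gamma$ is within a fixed small distance of $m(\gamma)$ at a point of $\Gamma'\cap U$, then \eqref{Eq:Extend} improves this to \eqref{Eq:C0} at that point. The set where \eqref{Eq:C0} holds is therefore open and closed in $\Gamma'$. It is not empty, so it is all of $\Gamma'$.

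For \eqref{Eq:Lip}, recall that the error in \eqref{Eq:Extend} is a fixed holomorphic function of $\tilde\gamma(\zeta)$ of size $O(e^{-cR})$. By Cauchy's estimate its Lipschitz constant has the same size. The maximum principle bounds the difference of the two maps $F$ by $C\sup_\Gamma|\tilde\gamma-\tilde\gamma'|$. Each of the later corrections is a smooth function of the data and of the error, and it vanishes when the error does. This gives \eqref{Eq:Lip}.

Finally, suppose the values at $\zeta_0$ have the same projection. Take $\Gamma$ to contain $\zeta_0$, and rotate $\gamma'$ so that the frames there differ by positive factors. Model lines are parametrized by their values at $\zeta_0$ modulo such factors. So \eqref{Eq:Lip} gives $\sup_\Gamma|\tilde\gamma-\tilde\gamma'|\leq Ce^{-cR}\sup_\Gamma|\tilde\gamma-\tilde\gamma'|$, and $\gamma=\gamma'$.
\end{proof}

\section{The Metric in a Cluster Region}\label{Sec:Metric}

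Regard $z\in\Omega$ as a point of $X^\pi$ with the complex structure $\zeta_0$. Invert \eqref{Eq:Normalize} at $\zeta_0$ and apply Proposition~\ref{Prop:Known}(b). This defines
\[
\Psi_x:\Omega\to X_\reg,
\]
an open embedding that is holomorphic and symplectic for $\zeta_0$. It depends continuously on $x$ and on the phases of the $\varphi_{ab}$.

We say that a sequence in $X_\reg$ \emph{splits along $\pi$} if there are centers with $R\to\infty$ and a point $z\in X^\pi_\reg$ to which its terms are $o(1)$-close. By \eqref{Eq:C0}, such a sequence has the form $\Psi_{x^{(j)}}(z_j)$ with $z_j\to z$.

\subsection{The Continuity Argument}

\begin{proposition}\label{Prop:Continuity}
Fix $\zeta_0$. Suppose some sequence splits along $\pi$ with its nodes at distance at least $3\vartheta$ from $\zeta_0$. Then for $R\geq R_0$ and $z\in\Omega$, the point $\Psi_x(z)$ has a lifted twistor line $\gamma_z$ with
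\begin{equation}\label{Eq:Lines}
|\tilde\gamma_z-m_z|\leq Ce^{-cR}
\end{equation}
on every admissible set, and \eqref{Eq:Main} holds.
\end{proposition}

\begin{proof}
Since $X^\pi_\reg$ is connected, we may choose a connected compact set $K'\subset X^\pi_\reg$ whose interior contains $\overline\Omega$ and the limit of the given sequence. Take $\delta$ from Proposition~\ref{Prop:Rigid} for $K'$.

Consider the centers with $R\geq R_0$ whose nodes are at distance at least $3\vartheta$ from $\zeta_0$. They form a connected set: dilate a configuration, shrink its heights to zero, and use the connectedness of planar configuration spaces. Let $\mathcal P$ be the product of this set with $K'$ and with the torus of phases. Let $\mathcal P'\subset\mathcal P$ be the subset where $\Psi_x(z)$ is $\delta$-close to $z$.

The set $\mathcal P'$ is not empty, by hypothesis. It is closed, because twistor lines depend continuously on the point and a limit of admissible sets is admissible. At a point of $\mathcal P'$, evaluate \eqref{Eq:C0} at $\zeta_0$. This shows that $m(\gamma)$ is within $O(e^{-cR})$ of $m_z$, which gives \eqref{Eq:Lines}. So $\Psi_x(z)$ is $O(1/R)$-close to $z$ on every admissible set. For large $R_0$ this is less than $\delta/2$. Using an admissible set with room to spare, we see that $\mathcal P'$ is open. Hence $\mathcal P'=\mathcal P$.

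Now apply \eqref{Eq:Lip} to $\gamma_z$ and $\gamma_{z'}$, and let $z'\to z$. As in the last step of the proof of Proposition~\ref{Prop:Rigid}, the derivatives in $z$ of $\tilde\gamma_z(\zeta)$ and of $m_z(\zeta)$ differ by $O(e^{-cR})$ for $\zeta\in\Gamma$. Since \eqref{Eq:Normalize} is symplectic, the first of these maps pulls the symplectic form of $X^\pi$ back to that of $\Psi_x^*g$. The second pulls it back to that of $g_x$. These forms are quadratic polynomials in $\zeta$ whose coefficients are the K\"ahler forms. This proves \eqref{Eq:Main} for $j=0$.

Both metrics are Ricci-flat and K\"ahler for the fixed complex structure $\zeta_0$, and both are uniformly equivalent to $g^\pi$. All their derivatives are therefore bounded on smaller domains \cite{SW12}. Interpolating between $C^0$ and $C^{2j}$ gives \eqref{Eq:Main} for every $j$, with $c$ replaced by $c/2$.
\end{proof}

Let $\pi_0$ be the finest decomposition, with $v^0=0$ and one constituent in every other cluster. Proposition~\ref{Prop:Base}, applied to positions that are nearly horizontal for $\zeta_0$, gives a sequence that splits along $\pi_0$. So Theorem~\ref{Thm:Main} holds for $\pi_0$.

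\begin{proof}[Proof of Corollary~\ref{Cor:Abelian}]
Normalize a real Abelian section whose positions are at bounded distance from the centers. For $t\in S_a$ and $u\in S_b$, the pair contributes $(\varphi_{tu}/\varphi_{ab})^{c_{tu}}\rho_{tu}^{-c_{tu}\theta_{ab}}$. Where $\theta_{ab}=1$ this is a unit multiple of $(\varphi_{ba}/\varphi_{ut})^{c_{tu}}$. So it extends smoothly across both nodes, and it is within $O(1/R)$ of a constant phase. The model lines are therefore exactly the normalized real Abelian sections.

The model is thus invariant under $T^{|v|}$, with moment maps $x_t$. At $\zeta=0$,
\[
\log|y^+_t|=l_th_{x_t}+\tfrac12\sum_uc_{tu}\log\big(|x_t-x_u|+h_{x_t}-h_{x_u}\big).
\]
For such a metric $V_{tu}=\partial\log|y_t^+|/\partial h_{x_u}$, which is the stated matrix.
\end{proof}

\subsection{Merging Clusters}

\begin{lemma}\label{Lem:Merge}
Suppose the conclusions of Proposition~\ref{Prop:Continuity} hold for $\pi$ and for every subcollection of its clusters. Let $z_j$ lie in a compact subset of $X^\pi_\reg$, and let $x^{(j)}$ be centers with $R\geq R_0$, where $R_0$ is large. Suppose the clusters form groups, with bounded distances within each group and with distances between groups tending to infinity. Let $\pi'$ be the decomposition into these groups. Then a subsequence of $\Psi_{x^{(j)}}(z_j)$ splits along $\pi'$.
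\end{lemma}

\begin{proof}
As center of a group use the center of one of its clusters, and the origin for the group containing cluster $0$. Pass to a subsequence along which the $z_j$, the nodes, and the relative positions within each group converge. Choose one set $\Gamma$ that is admissible for all large $j$, with room to spare. It is also admissible for $\pi'$. Let $\gamma_j$ be the lifted twistor lines.

Normalizing for $\pi$ is the same as normalizing for $\pi'$ and then normalizing within each group, up to constant phases and factors $1+o(1)$. By \eqref{Eq:Lines}, the $\pi'$-normalized sections therefore stay in a compact set over $\Gamma$. For each group, the product of its coordinates $\tilde y_t$ is the product of those of its clusters, up to a constant phase and a factor close to $1$. So it has winding number zero about each disc.

Lemma~\ref{Lem:Extend} now applies to $\pi'$, with $R\to\infty$. The maps $F$ are bounded by the maximum principle, and the right side of \eqref{Eq:Model} for $\pi'$ tends to zero. A subsequence therefore converges on $\Gamma$ to a real holomorphic section of $M^{\pi'}$ that extends over all of $\IP^1$.

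Let $\gamma$ be the component of the limit that belongs to one group. It is $O(1/R_0)$-close to a point in the product of the clusters of that group. By Proposition~\ref{Prop:Continuity} for the group, so is the lifted twistor line that has the same projection as $\gamma$ at $\zeta_0$. By the last assertion of Proposition~\ref{Prop:Rigid}, they agree up to the frame. Hence the limit is a lifted twistor line of $X^{\pi'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Given $\pi$ and $\zeta_0$, choose centers for $\pi_0$ in a plane that is horizontal for $\zeta_0$. Arrange them in groups according to $\pi$, and move the groups apart. Lemma~\ref{Lem:Merge} gives a sequence that splits along $\pi$. Now apply Proposition~\ref{Prop:Continuity} and Lemma~\ref{Lem:Model}. For any centers some $\zeta_0$ is at distance at least $3\vartheta$ from the nodes, and the constants are uniform in $\zeta_0$.
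\end{proof}

\section{The End of a Complete Moduli Space}\label{Sec:End}

Assume that some $v_i=0$. Then $X$ and all the $X_a$ are smooth and complete \cite{NT17}. If $k=0$, the translations are generated by parallel gradient fields, so $X=\IR^3\times X'$ isometrically. If $k>0$, put $X'=X$. We may assume that $X'$ is noncompact, the remaining cases being a point and $\IR^3\times S^1$.

\begin{lemma}\label{Lem:OneEnd}
$X'$ has one end.
\end{lemma}

\begin{proof}
It is complete and Ricci-flat. If it had two ends, it would be the product of a line and a compact manifold \cite{CG71}, and so would all its pointed limits. But by Corollary~\ref{Cor:Abelian} it has a flat pointed limit with at least three noncompact directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:End}]
We argue by induction on $|v|$, first for $k=0$ and then for general $k$. All decompositions of $X$ below have at least two clusters. Exhaust each $X^\pi$ by compact sets $K_N$, and choose numbers $R_N\to\infty$, subject to a condition given below. Let $\mathcal G\subset X$ be the open set of all points $\Psi_x(z)$ with $z\in\mathrm{int}\,K_N$ and $R>R_N$, for some $\pi$, $N$, and $\zeta_0$. Every sequence that splits eventually lies in $\mathcal G$.

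We claim that, conversely, every divergent sequence $\Psi_{x^{(j)}}(z_j)$ in $\mathcal G$ has a subsequence that splits. We may assume that $\pi$ is fixed.

Suppose first that the indices $N$ are bounded. Some separation must then tend to infinity, and Lemma~\ref{Lem:Merge} applies to a subsequence.

Suppose instead that $N\to\infty$. By induction, after passing to a subsequence, each component of $z_j$ either converges, up to translation, or splits. Together these give a refinement of $\pi$. Its new centers lie within a distance of the old ones that is bounded in terms of $K_N$. Use an admissible set for the old and new nodes together, and compare two sections: the line of $\Psi_{x^{(j)}}(z_j)$, normalized for the refinement, and the line of $z_j$, with each component normalized for its own splitting. By \eqref{Eq:Lines} and \eqref{Eq:Normalize} they differ by at most $C_N/R$, up to constant phases, where $C_N$ depends only on $K_N$. We require that $R_N\geq NC_N$. Then the difference tends to zero, and a subsequence splits along the refinement. This proves the claim.

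It follows that $\partial\mathcal G$ is compact. Otherwise take a divergent sequence in $\partial\mathcal G$, and points of $\mathcal G$ at distances from it that tend to zero. A subsequence of the latter splits. By \eqref{Eq:Main}, $\mathcal G$ then contains balls of a fixed radius about these points. This is impossible, since $\mathcal G$ is open and so does not meet its boundary.

The set $\mathcal G$ is unbounded and has compact boundary. By Lemma~\ref{Lem:OneEnd} it contains the complement of a compact set. The claim now gives the first assertion of the theorem. If no finite number of the families covered the complement of a compact set, a diagonal choice would give a divergent sequence with no subsequence that splits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Geometry}]
By Theorems~\ref{Thm:Main} and \ref{Thm:End}, every divergent sequence has a subsequence along which $X$ converges smoothly to some $X^\pi$, and each $X^\pi$ occurs. Hence the curvature and its derivatives are bounded, and the injectivity radius is bounded below.

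Cover the end by finitely many families of charts, enlarged so that each unit ball lies in one chart. Two charts that contain the same point describe the same eigenvalues $\eta_t(\zeta)$ on an admissible set. So their centers agree up to a bounded error. The centers therefore move by $O(r)$ along a path of length $r$. A ball of radius $r$ is thus covered by $O(r^{3|v|})$ charts of bounded volume.

For the lower bound, use Corollary~\ref{Cor:Abelian} on the configurations of size comparable to $r$ whose separations are all comparable to $r$. They fill a region of volume at least $cr^{3|v|}$. Dilating the configurations shows that this region lies within distance $Cr$ of a fixed point.
\end{proof}

\section{Conclusion}

We have determined the metric of a balanced bow moduli space, up to an exponentially small error, wherever the constituents form bounded nonsingular clusters far from one another (Theorem~\ref{Thm:Main}). This applies to all moduli spaces of unitary instantons of rank at least two on multi-Taub-NUT spaces with generic holonomy. For the complete spaces among them, these regions make up the whole end (Theorem~\ref{Thm:End}).

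Two things are not proved here. When every $v_i$ is positive, a cluster can contain an instanton of shrinking size. Our constants degenerate in that limit, and we make no claim about those parts of the end. Also, although \eqref{Eq:Series} holds uniformly in all ratios of the separations, we have not assembled the charts into a smooth compactification with corners of the kind announced for $SU(2)$ monopoles in \cite{FKS18}.

\begin{thebibliography}{HKLR87}

\bibitem[BDG17]{BDG17} M.~Bullimore, T.~Dimofte, and D.~Gaiotto. The Coulomb branch of 3d $\mathcal N=4$ theories. \emph{Comm. Math. Phys.} 354 (2017).

\bibitem[BF23]{BF23} R.~Bielawski and L.~Foscolo. Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches. arXiv:2304.08125.

\bibitem[BFN18]{BFN18} A.~Braverman, M.~Finkelberg, and H.~Nakajima. Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II. \emph{Adv. Theor. Math. Phys.} 22 (2018).

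\bibitem[BFN19]{BFN19} A.~Braverman, M.~Finkelberg, and H.~Nakajima. Coulomb branches of 3d $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian. \emph{Adv. Theor. Math. Phys.} 23 (2019).

\bibitem[Bie98a]{Bie98a} R.~Bielawski. Monopoles and the Gibbons--Manton metric. \emph{Comm. Math. Phys.} 194 (1998).

\bibitem[Bie98b]{Bie98b} R.~Bielawski. Asymptotic metrics for $SU(N)$-monopoles with maximal symmetry breaking. \emph{Comm. Math. Phys.} 199 (1998).

\bibitem[Bie08]{Bie08} R.~Bielawski. Monopoles and clusters. \emph{Comm. Math. Phys.} 284 (2008).

\bibitem[CG71]{CG71} J.~Cheeger and D.~Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \emph{J. Differential Geom.} 6 (1971).

\bibitem[Che11]{Che11} S.~A.~Cherkis. Instantons on gravitons. \emph{Comm. Math. Phys.} 306 (2011), 449--483.

\bibitem[CLHS21]{CLHS21} S.~A.~Cherkis, A.~Larra\'in-Hubach, and M.~Stern. Instantons on multi-Taub-NUT spaces I: Asymptotic form and index theorem. \emph{J. Differential Geom.} 119 (2021), 1--72.

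\bibitem[CLHS24]{CLHS24} S.~A.~Cherkis, A.~Larra\'in-Hubach, and M.~Stern. Instantons on multi-Taub-NUT spaces II: Bow construction. \emph{J. Differential Geom.} 127 (2024), 433--503.

\bibitem[CLHS26]{CLHS26} S.~A.~Cherkis, A.~Larra\'in-Hubach, and M.~Stern. Instantons on multi-Taub-NUT spaces III: Down transform, completeness, and isometry. \emph{J. Differential Geom.} 132 (2026), 1--55.

\bibitem[FKS18]{FKS18} K.~Fritzsch, C.~Kottke, and M.~Singer. Monopoles and the Sen conjecture: Part I. arXiv:1811.00601.

\bibitem[FR23]{FR23} L.~Foscolo and C.~Ross. Calorons and constituent monopoles. arXiv:2207.08705.

\bibitem[GM95]{GM95} G.~W.~Gibbons and N.~S.~Manton. The moduli space metric for well-separated BPS monopoles. \emph{Phys. Lett. B} 356 (1995).

\bibitem[HKLR87]{HKLR87} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, and M.~Ro\v{c}ek. Hyperk\"ahler metrics and supersymmetry. \emph{Comm. Math. Phys.} 108 (1987), 535--589.

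\bibitem[HM89]{HM89} J.~Hurtubise and M.~K.~Murray. On the construction of monopoles for the classical groups. \emph{Comm. Math. Phys.} 122 (1989).

\bibitem[KR24]{KR24} C.~Kottke and F.~Rochon. $L^2$-cohomology of quasi-fibered boundary metrics. \emph{Invent. Math.} 236 (2024).

\bibitem[KS22]{KS22} C.~Kottke and M.~Singer. Partial compactification of monopoles and metric asymptotics. \emph{Mem. Amer. Math. Soc.} 280 (2022).

\bibitem[LWY96]{LWY96} K.~Lee, E.~J.~Weinberg, and P.~Yi. The moduli space of many BPS monopoles for arbitrary gauge groups. \emph{Phys. Rev. D} 54 (1996).

\bibitem[NT17]{NT17} H.~Nakajima and Y.~Takayama. Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$. \emph{Selecta Math.} 23 (2017).

\bibitem[SW12]{SW12} M.~Sherman and B.~Weinkove. Interior derivative estimates for the K\"ahler--Ricci flow. \emph{Pacific J. Math.} 257 (2012).

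\bibitem[Tak16]{Tak16} Y.~Takayama. Nahm's equations, quiver varieties and parabolic sheaves. \emph{Publ. Res. Inst. Math. Sci.} 52 (2016).

\bibitem[Wee19]{Wee19} A.~Weekes. Generators for Coulomb branches of quiver gauge theories. arXiv:1903.07734.

\end{thebibliography}

\end{document}
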